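\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry,algorithm}
\renewcommand{\P}{\text{pr}}
\newcommand{\var}{\text{var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\title{Optimal sensitivity analysis for the sample average treatment effect in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a paired observational study, the studentized sensitivity analysis is exact under Fisher's sharp null and asymptotically valid under Neyman's weak null. We show that it generally understates the amount of hidden bias needed to explain away a positive average effect. We present a procedure, called the recentered sensitivity analysis, that has both guarantees under a weaker regularity condition and whose $p$-value is asymptotically never larger. Its design sensitivity is the largest that any valid test of the weak null can have, for every distribution of paired differences with finite variance. This value can be infinite when that of the studentized analysis is finite. Under a mild condition the procedure is also sharp on the $n^{-1/2}$ scale: at its design sensitivity, its rejection region cannot be enlarged. Finally, we determine the best possible design sensitivity for multiple controls and full matching, with or without covariates, and attain it with a test that is exact under the sharp null.
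\end{abstract}

\section{Introduction}
\subsection{Average effects under hidden bias}
A sensitivity analysis reports how far treatment assignment must depart from randomization before a study's conclusion is in doubt. In the model of \citet{ros87} the departure is measured by a parameter $\Gamma\geq 1$, and the classical methods test Fisher's hypothesis that no individual is affected. Many investigators care instead about Neyman's hypothesis, which concerns the average effect and leaves the individual effects free.

For matched pairs, \citet{fog20} showed that one procedure can serve both purposes. His studentized sensitivity analysis is exact under Fisher's null and asymptotically valid under Neyman's. For larger matched sets, \citet{fog23} gave a valid test of Neyman's null based on worst-case inverse probability weights. He also proved that, within a large class of statistics, such a test must be conservative under Fisher's null. Later developments include new analyses of the sharp null \citep{fog25,lin26} and finite-sample inference for average effects on binary outcomes \citep{wil26,sud26}.

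\subsection{How much bias can be ruled out?}
Sensitivity analyses are compared through their design sensitivity, the value of $\Gamma$ below which power tends to one \citep{ros04}. Under the sharp null, a good choice of statistic can raise this value greatly \citep{ros11,how21}. \citet{fog20} observed that the difference-in-means is typically a poor choice by such standards, and asked whether better statistics can be made valid for the average effect. Behind this lies a broader question, which to our knowledge has not been answered: among all valid tests of the weak null, what is the largest design sensitivity, and which test attains it?

\subsection{Recentering with hidden bias}
After a review in \S\ref{sec:review}, Theorem \ref{thm:limit} of \S\ref{sec:limit} gives an upper limit on design sensitivity in paired studies. The studentized analysis reaches it only when a particular quantile of the paired differences happens to be zero. In \S\ref{sec:test} we recenter its score at an estimate of that quantile and reduce its standard error. Theorem \ref{thm:valid} shows that the new test is exact under Fisher's null, asymptotically valid under Neyman's, and asymptotically never worse than the studentized analysis. Theorem \ref{thm:opt} shows that it attains the limit and cannot be enlarged there. Theorem \ref{thm:general} of \S\ref{sec:general} finds and attains the limit for general matched designs.

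Several ingredients come from earlier work. The variational formula for tail means is that of \citet{roc00}. In the marginal sensitivity model of \citet{tan06}, \citet{dor23} showed that quantiles yield sharp bounds on population effects, and that the bounds remain valid when the quantiles are wrong; see also \citet{dor25}. We use the same mechanism in Rosenbaum's model for a finite population. Our standard error adapts the extremal coupling of \citet{aro14}. The use of a deficit in the mean to offset an excess in the variance goes back to \citet{gas00}.

\section{Sensitivity analysis for matched pairs}\label{sec:review}
\subsection{Notation and review}
There are $n$ pairs, each with one treated and one control individual. Individual $j$ of pair $i$ has potential outcomes $Y_{ij}(1)$ and $Y_{ij}(0)$, and effect $\tau_{ij}=Y_{ij}(1)-Y_{ij}(0)$. The treated-minus-control difference $X_i$ equals either $Y_{i1}(1)-Y_{i2}(0)$ or $Y_{i2}(1)-Y_{i1}(0)$. Call the larger of these $a_i$ and the smaller $b_i$, and let $\pi_i$ be the probability of the assignment that yields $a_i$. The average effect in pair $i$ is $\bar\tau_i=(a_i+b_i)/2$, and the sample average treatment effect is $\bar\tau=n^{-1}\sum_i\bar\tau_i$. Rosenbaum's model states that assignments in different pairs are independent, with
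\begin{equation}\label{eq:model}
\rho\leq\pi_i\leq\theta,\qquad \theta=\frac{\Gamma}{1+\Gamma},\quad \rho=\frac{1}{1+\Gamma}.
\end{equation}
A \emph{study population} specifies all potential outcomes and assignment probabilities. It is fixed unless stated otherwise, and populations for different $n$ need not be related. The two hypotheses are
\[
H_F:\tau_{ij}=0\text{ for all }i,j,\qquad H_N:\bar\tau\leq 0 .
\]
Other null values and less-than alternatives are handled by shifting or negating the $X_i$. Until \S\ref{sec:general}, a test may use all responses and treatment indicators, but not covariates. We fix $0<\alpha<1/2$ and write $z=\Phi^{-1}(1-\alpha)$ and $x_\pm=\max(\pm x,0)$.

\subsection{Valid tests of the weak null}
Our only regularity condition for validity is that no pair dominates the study.
\begin{condition}\label{cond}
As $n\to\infty$, $\max_i(a_i^2+b_i^2)/\sum_i(a_i^2+b_i^2)\to0$.
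\end{condition}
Call a sequence of tests \emph{valid at $\Gamma$} if the limit superior of its rejection probability is at most $\alpha$ along every sequence of populations satisfying (\ref{eq:model}), $H_N$ and Condition \ref{cond}.

The conditions of \citet{fog20} include $\sum_i(a_i^4+b_i^4)=o(n^2)$ and $\liminf n^{-1}\sum_i(a_i-b_i)^2>0$, which together imply Condition \ref{cond}. Some condition is unavoidable, for the reason found by \citet{bah56}. Suppose that a test based on the differences rejects at $(x_1,\dots,x_n)$. Let $a_i=b_i=x_i$ for $i\geq2$. Let the first pair yield $x_1$ with probability $\theta$, and choose its other value so that $\bar\tau=0$. The test then has size at least $\theta$.

\subsection{The studentized analysis and its design sensitivity}
The studentized sensitivity analysis computes the one-sample $t$-statistic of the scores $X_i-(\theta-\rho)|X_i|$. Its reference distribution is that of the same statistic computed from
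\begin{equation}\label{eq:star}
X_i^*=V_i|X_i|,\qquad \P(V_i=1)=\theta,\quad\P(V_i=-1)=\rho,
\end{equation}
where the $V_i$ are independent of each other and of the data. Let $p_S$ be the $p$-value of its exact version, which uses the positive part of the statistic.

Power is assessed in the following \emph{sampling model}. The vectors of treated and control responses are independent and identically distributed across pairs, and the labels $j=1,2$ are assigned at random. The difference $X$ has a nondegenerate law $P$ with finite variance and left-continuous quantile function $Q$. If $0<E(X_-)<E(X_+)$, the studentized analysis has design sensitivity
\[
\tilde\Gamma_S=E(X_+)/E(X_-),
\]
the value of $\Gamma$ at which its score has mean zero.

\section{An upper limit on design sensitivity}\label{sec:limit}
\subsection{A family of lower bounds on the average effect}
For real $c$, define
\[
\psi_c(x)=c+\frac{(x-c)_+}{2\theta}-\frac{(x-c)_-}{2\rho}.
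\]
The studentized analysis uses the score $4\theta\rho\,\psi_0(X_i)$, whose kink is at the null value of the effect. But the kink may be placed anywhere.

\begin{lemma}\label{lem:slack}
Let $A_i=\psi_c(a_i)$ and $B_i=\psi_c(b_i)$. Under (\ref{eq:model}), for every $c$,
\[
\bar\tau_i-E\psi_c(X_i)=(\theta-\pi_i)(A_i-B_i)+(\theta-\rho)\{(c-A_i)_++(B_i-c)_+\}\geq0 .
\]
\end{lemma}
\begin{proof}
By translation take $c=0$. Inverting $\psi_0$ gives $a_i/2=\theta A_i+(\theta-\rho)(A_i)_-$ and $b_i/2=\rho B_i+(\theta-\rho)(B_i)_+$. Add these and subtract $\pi_iA_i+(1-\pi_i)B_i$.
\end{proof}

For each fixed $c$, the inequality is a translate of Lemma 2 of \citet{fog20}. The gain comes from optimizing over $c$. With $\kappa=1/(2\rho)-1/(2\theta)$,
\begin{equation}\label{eq:deriv}
\psi_{c'}(x)-\psi_c(x)=\kappa\int_c^{c'}(\rho-\1\{x\leq y\})\,dy .
\end{equation}
Hence $E\psi_c(X)$ is maximized at the $\rho$-quantiles of $P$, and only there when $\Gamma>1$. The maximum is
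\[
L_\Gamma(P)=\frac{1}{2\rho}\int_0^\rho Q(u)\,du+\frac1{2\theta}\int_\rho^1Q(u)\,du .
\]
This is the midpoint between the mean of the lowest fraction $\rho$ of the differences and the mean of the rest.

\subsection{No valid test can do better}
\begin{theorem}\label{thm:limit}
In the sampling model, suppose that $L_\Gamma(P)<0$. Then every test that is valid at $\Gamma$ has limiting power at most $\alpha$. If $E(X)>0$ and validity is required only for populations with $\bar\tau=0$, the limiting power is at most $\alpha/\theta<1$.
\end{theorem}

The two means that make up $L_\Gamma(P)$ increase with $\rho$, and their sum does so strictly and continuously. Thus, when $E(X)>0$, no valid test has design sensitivity above
\[
\tilde\Gamma^*=\sup\{\Gamma:L_\Gamma(P)>0\}.
\]
At $\Gamma=\tilde\Gamma_S$ we have $L_\Gamma(P)\geq E\psi_0(X)=0$. It follows that $\tilde\Gamma^*>\tilde\Gamma_S$ unless zero is a $1/(1+\tilde\Gamma_S)$-quantile of $P$.

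Theorem \ref{thm:limit} also bears on the question about other statistics. If a test has design sensitivity above $\tilde\Gamma^*$ for even one $P$, then no studentization that preserves its design sensitivity can make it valid for the weak null.

\section{A recentered sensitivity analysis}\label{sec:test}
\subsection{The center, the standard error and the reference distribution}
It is tempting to set $c$ equal to the sample $\rho$-quantile. That quantile is unstable when the differences have a gap in their support, and maximizing over $c$ can then create a bias of order $n^{-1/2}$. We instead move $c$ away from zero only as far as the data require. For $n\geq2$ let
\[
\ell=(2\log n)^{1/2},\quad d=\ell(n\theta\rho)^{1/2},\quad k_1=\lfloor n\rho-d\rfloor,\quad k_2=\lceil n\rho+2\Gamma d\rceil .
\]
Let $\hat c$ be the point of $[X_{(k_1)},X_{(k_2)}]$ nearest to zero. Here $X_{(k)}$ is the $k$th order statistic, taken to be $-\infty$ for $k<1$ and $+\infty$ for $k>n$.

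For a law $R$ with quantile function $Q_R$, define $v(R)\geq0$ by
\[
v(R)^2=\theta\rho\int_0^1\{Q_R(1-\theta u)-Q_R(\rho u)\}^2\,du .
\]
This is the average within-pair variance that results when the largest scores are paired with the smallest. It never exceeds the variance of $R$.

For $x\in\mathbb R^n$ let $\Sigma(c,x)=\sum_i\psi_c(x_i)$ and $M=\max_i|x_i|$. Let $\sigma(c,x)=n^{1/2}v(R)$, where $R$ is the empirical law of the $\psi_c(x_i)$. Put $S(c,x)=0$ if $\Sigma(c,x)\leq0$, and otherwise
\begin{equation}\label{eq:S}
S(c,x)=\min\left[\frac{\Sigma(c,x)}{\sigma(c,x)},\ \left\{\frac{\Sigma(c,x)}{2M}\right\}^{1/2},\ \ell\right],
\end{equation}
where division by zero gives $+\infty$. The first entry is the studentized statistic. The other two secure exactness and have no asymptotic effect. Write $\mathbf X=(X_1,\dots,X_n)$, and similarly $\mathbf X^*$.

\begin{algorithm}
\caption{Recentered sensitivity analysis at $\Gamma$}\label{alg}
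\begin{enumerate}
\item Compute $\hat c$ and $S=S(\hat c,\mathbf X)$.
\item Draw $\mathbf X^*$ from (\ref{eq:star}), and let $N^*=\#\{i:V_i=-1\}$.
\item Set $S^*=S(0,\mathbf X^*)$ if $|N^*-n\rho|\leq d$, and $S^*=\ell$ otherwise.
\item Report $p_R=\P(S^*\geq S\mid\mathbf X)$, approximated by repeating steps 2 and 3.
\end{enumerate}
\end{algorithm}

Algorithm \ref{alg} defines the test $\varphi_R=\1\{p_R\leq\alpha\}$. Like the studentized analysis, it needs only one biased randomization distribution.

\subsection{Exactness, robustness and dominance}
\begin{theorem}\label{thm:valid}
Suppose that (\ref{eq:model}) holds at $\Gamma\geq1$.
\begin{enumerate}
\item[(a)] Under $H_F$, $E(\varphi_R)\leq\alpha$ for every $n\geq2$.
\item[(b)] Under $H_N$ and Condition \ref{cond}, $\limsup_n E(\varphi_R)\leq\alpha$.
\item[(c)] Under Condition \ref{cond}, whether or not $H_N$ holds, $p_R\leq p_S+o_p(1)$. The same is true in the sampling model.
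\end{enumerate}
\end{theorem}

The proof is in the appendix. Lemma \ref{lem:G} describes how (\ref{eq:S}) responds to changes of sign and of center, and this gives (a) by a coupling. For (b), the same lemma lets us replace $\hat c$ with a nonrandom center. The smaller standard error is then justified by Lemma \ref{lem:slack}: either the statistic has a very negative mean, or the population is close to one in which every pair straddles the center and is maximally biased. For such populations $v^2$ bounds the variance.

\subsection{Optimality}
\begin{theorem}\label{thm:opt}
Consider the sampling model.
\begin{enumerate}
\item[(a)] If $L_\Gamma(P)>0$, the power of $\varphi_R$ tends to one. Thus $\varphi_R$ attains the design sensitivity $\tilde\Gamma^*$.
\item[(b)] Suppose that $L_\Gamma(P)=0$ and that, as $h\downarrow0$,
\begin{equation}\label{eq:smooth}
\{Q(\rho+h)-Q(\rho+)\}+\{Q(\rho)-Q(\rho-h)\}=o(|\log h|^{-1/2}).
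\end{equation}
If $\varphi$ is valid at $\Gamma$ and $\P(\varphi=0,\varphi_R=1)\to0$, then $\P(\varphi=1,\varphi_R=0)\to0$.
\end{enumerate}
\end{theorem}

By (b), a valid test that rejects whenever $\varphi_R$ does is asymptotically the same test. In particular, the standard error cannot be reduced by any constant factor. Assumption (\ref{eq:smooth}) holds for all finitely supported and lattice laws, and for all laws with a density bounded away from zero near $Q(\rho)$. It plays no part in validity.

\section{General matched designs and covariates}\label{sec:general}
\subsection{The sharp bound}
Now let set $i$ contain $m_i$ individuals, with $2\leq m_i\leq\bar m$ for a fixed $\bar m$. As in full matching, each set has either a single treated individual or a single control. Let $J_i$ be the index of that individual, taking the treated one if $m_i=2$. Rosenbaum's model states that the $J_i$ are independent and that $p_{ij}=\P(J_i=j)$ satisfies $p_{ij}\leq\Gamma p_{ij'}$ for all $j,j'$.

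In this section $X_i$ is $m_i$ times the treated-minus-control difference in means, and $\delta_{ij}$ is its value when $J_i=j$. Then $m_i^{-1}\sum_j\delta_{ij}=\sum_j\tau_{ij}$. Validity is defined as before, with $H_N:\sum_{ij}\tau_{ij}\leq0$ and with Condition \ref{cond} read as $\max_{ij}\delta_{ij}^2/\sum_{ij}\delta_{ij}^2\to0$.

Let $O_i$ be either the \emph{full record} of set $i$, listing its size, covariates, treatments and responses, or the \emph{reduced record} $(m_i,X_i)$. Covariates have fixed dimension, and records are padded with zeros to lie in a common $\mathbb R^q$. The \emph{type} of a set is $\omega=(o_1,\dots,o_m,p_1,\dots,p_m)$, where $o_j$ is the record seen when $J_i=j$. The types permitted at $\Gamma$ form a closed subset of a finite disjoint union of Euclidean spaces. The total effect in a set is $\tau(\omega)=m^{-1}\sum_j\delta_j$.

A law $\mu$ on permitted types induces the law $K\mu=\int\sum_jp_j\1\{o_j\in\cdot\}\,d\mu$ on records. For a law $P$ on records define
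\[
\cL_\Gamma(P)=\inf\Big\{\int\tau\,d\mu:K\mu=P\Big\},\qquad\inf\emptyset=+\infty .
\]
For reduced records this is the value of a small concave program. It suffices to treat one set size, since $\cL_\Gamma$ averages over sizes.

\begin{proposition}\label{prop}
Consider reduced records with $m_i=m$ and $E(X^2)<\infty$. Let $w_k^-=1+k(\Gamma-1)/m$ and $w_k^+=w_k^-/\Gamma$. Then
\[
\cL_\Gamma(P)=\sup_{c\in\mathbb R^{m-1}}E\min_{1\leq k<m}\big\{c_k+w_k^+(X-c_k)_+-w_k^-(X-c_k)_-\big\}.
\]
\end{proposition}

Setting $c=0$ gives the score $f(O)=w_1^+X_+-w_{m-1}^-X_-$. This is worst-case inverse probability weighting, the approach of \citet{fog23}.

\subsection{A test that attains the bound}
For either kind of record, the slack in $f$ is $r(\omega)=\tau(\omega)-\sum_jp_jf(o_j)$. It is nonnegative because $w_1^+\leq1/(mp_j)\leq w_{m-1}^-$. We add to the average score a lower estimate of the average slack.

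Let $\hat P$ be the empirical law of the records. Let $\bar f$ and $\hat s$ be the sample mean and standard deviation of the $f(O_i)$. Let $D(R,R')$ be the $L^2$ distance between the characteristic functions of $R$ and $R'$ under the standard normal law on $\mathbb R^q$; this is a kernel distance in the sense of \citet{gre12}. Define
\[
\hat r=\inf_\mu\Big\{\int r\,d\mu+\hat s\,n^{1/4}D(K\mu,\hat P)^2\Big\},\qquad
\tilde S=\frac{n^{1/2}(\bar f+\hat r)}{\hat s},
\]
with $\tilde S=0$ if $\hat s=0$. Since $\hat r\geq0$, the correction can only increase the statistic.

Impute the potential outcomes under $H_F$. Let $p_F$ be the supremum, over permitted assignment probabilities, of the probability that $\tilde S$ is at least its observed value. Let $\varphi_G=\1\{\tilde S\geq z,\ p_F\leq\alpha\}$.

\begin{theorem}\label{thm:general}
The test $\varphi_G$ has level $\alpha$ under $H_F$ for every $n\geq2$ and is valid at $\Gamma$. Suppose further that the full records are independent and identically distributed, that responses have finite variance, and that $X_i$ is not almost surely a function of $m_i$. Let $P$ be the law of $O_i$. If $\cL_\Gamma(P)>0$, the power of $\varphi_G$ tends to one. If $\cL_\Gamma(P)<0$, every test based on $O_1,\dots,O_n$ that is valid at $\Gamma$ has limiting power at most $\alpha$.
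\end{theorem}

With full records, the last statement covers all tests. There is no conflict with the impossibility theorem of \citet{fog23}, since $\varphi_G$ may be conservative under $H_F$.

\section{Illustrations}
If the paired differences are $N(\tau,1)$, then $L_\Gamma(P)=\tau-\kappa\,\Phi'\{\Phi^{-1}(\rho)\}$. If they are uniform on $(\tau-1,\tau+1)$ with $0<\tau<1$, then $L_\Gamma(P)=\tau-1/2+\rho$, while $\tilde\Gamma_S=\{(1+\tau)/(1-\tau)\}^2$. Table \ref{tab} evaluates these formulas. The gain is modest for small effects and can be unbounded for larger ones.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
Law of the paired differences&Studentized, $\tilde\Gamma_S$&Recentered, $\tilde\Gamma^*$\\\hline
Normal, $\tau=0.5$&3.53&3.72\\
Normal, $\tau=1$&13.0&20.9\\
Uniform, $\tau=0.25$&2.78&3\\
Uniform, $\tau=0.4$&5.44&9\\
Uniform, $\tau=0.5$&9&$\infty$
\end{tabular}
\caption{Design sensitivities. No valid test of the weak null exceeds the last column.}\label{tab}
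\end{table}

At $\Gamma=1$ the center is irrelevant, but $v(P)^2$ is still below the usual paired variance whenever $P$ is asymmetric. For a shifted exponential law of variance one, $v(P)^2=\pi^2/12\approx0.82$. This reduction applies to the sample average effect. It is not available for the mean of a superpopulation.

\section{Concluding remarks}
Allowing effects to vary places a ceiling on the hidden bias that a matched study can rule out. That ceiling can be reached without giving up exactness under Fisher's null, and for pairs it is reached by a short Monte Carlo algorithm.

Three limitations remain. The power comparisons are asymptotic; in small studies $\hat c$ will often be zero, and we make no claim of finite-sample dominance. Sharpness on the $n^{-1/2}$ scale is proved only for pairs without covariates, under (\ref{eq:smooth}). Lastly, $\varphi_G$ involves an infinite-dimensional convex program and a worst-case randomization probability, so Theorem \ref{thm:general} settles what is attainable without supplying a fast algorithm.

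\appendix
\section{Proofs}
\subsection{Random populations and preliminary lemmas}
Validity is required along every sequence, so it holds uniformly over null populations whose ratio in Condition \ref{cond} is at most $\epsilon_n$, for any $\epsilon_n\to0$. Suppose the population is random and that ratio tends to zero in probability. If $\varphi$ is valid and $A\subseteq\{\bar\tau\leq0\}$ is determined by the population, then
\begin{equation}\label{eq:random}
\P(\varphi=1,A)\leq\alpha\,\P(A)+o(1).
\end{equation}
The ratio does tend to zero for the random populations used below, because the maximum of $n$ identically distributed square-integrable variables is $o_p(n^{1/2})$.

Let $\cW(R,R')=\|Q_R-Q_{R'}\|_{L^2(0,1)}$ be the Wasserstein distance. It is at most the $L^2$ distance under any coupling of $R$ and $R'$.

\begin{lemma}\label{lem:v}
(a) $|v(R)-v(R')|\leq\cW(R,R')$, and $\rho\,\var(R)\leq v(R)^2\leq\var(R)$.

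(b) Let $R$ put mass $\theta/n$ at each $A_i$ and $\rho/n$ at each $B_i$. If $\Gamma=1$, or if $B_i\leq c\leq A_i$ for all $i$, then $n^{-1}\sum_i\theta\rho(A_i-B_i)^2\leq v(R)^2$.
\end{lemma}
\begin{proof}
We have $\theta\rho(y-y')^2\leq\theta y^2+\rho y'^2$, and $\int_0^1\{\theta h(1-\theta u)^2+\rho h(\rho u)^2\}du=\|h\|^2$ for any $h\in L^2(0,1)$. So $v$ is a seminorm of $Q_R$ that vanishes on constants and is bounded by the $L^2$ norm. This gives both upper bounds in (a). For the lower bound take $h=Q_R-Q_R(\rho)$, and use $\theta\rho(y-y')^2\geq\rho(\theta y^2+\rho y'^2)$ for $y\geq0\geq y'$.

If $B_i\leq c\leq A_i$ for all $i$, then $Q_R(1-\theta u)$ lists the $A_i$ in decreasing order and $Q_R(\rho u)$ lists the $B_i$ in increasing order. The rearrangement inequality gives (b). If $\Gamma=1$, a random one of the $2n$ vectors $(A_i,B_i)$, $(B_i,A_i)$ has both marginals $R$. The same inequality bounds its mean squared difference by $\int_0^1\{Q_R(1-u)-Q_R(u)\}^2du=4v(R)^2$.
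\end{proof}

\begin{lemma}\label{lem:W}
Let $W_1,\dots,W_n$ be independent, with $|W_i|\leq M_n=o(n^{1/2})$ and $n^{-1}\sum_iE(W_i^2)\leq C$. Let $\hat R$ be their empirical law and $\bar R=E(\hat R)$. Then $\cW(\hat R,\bar R)\to0$ in probability. Hence $v(\hat R)-v(\bar R)\to0$ in probability, and likewise for the standard deviations.
\end{lemma}
\begin{proof}
Let $\hat F$ and $\bar F$ be the distribution functions. From $(x-y)^2\leq2\big|x|x|-y|y|\big|$ we get $\cW^2\leq4\int|t|\,|\hat F-\bar F|\,dt$. Also $\var\{\hat F(t)\}\leq\bar F(t)\{1-\bar F(t)\}/n$. By the Cauchy--Schwarz inequality,
\[
E(\cW^2)\leq\frac4{n^{1/2}}\Big(\int_{-M_n}^{M_n}|t|\,dt\Big)^{1/2}\Big\{\int|t|\bar F(1-\bar F)\,dt\Big\}^{1/2}\leq4M_n\Big(\frac{C}{2n}\Big)^{1/2}\to0.\qedhere
\]
\end{proof}

For $x\neq0$ and $0<s\leq\ell$, we have $S(c,x)\geq s$ if and only if
\[
G_s(c,x)=\Sigma(c,x)-s\max\{\sigma(c,x),2sM\}\geq0 .
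\]
If $x=0$ then $S(c,x)=0$, since $\psi_c(0)\leq0$. Let $N(c,x)=\#\{i:x_i\leq c\}$.

\begin{lemma}\label{lem:G}
(a) If $x_i\leq x_i'$ and $|x_i|=|x_i'|$ for all $i$, then
\[
G_s(c,x')-G_s(c,x)\geq\{\Sigma(c,x')-\Sigma(c,x)\}/2 .
\]
(b) The map $c\mapsto G_s(c,x)$ is Lipschitz, and almost everywhere
\[
\kappa\{n\rho-N(c,x)-s(n\theta\rho)^{1/2}\}\leq\partial_cG_s(c,x)\leq\kappa\{n\rho-N(c,x)\}.
\]
\end{lemma}
\begin{proof}
(a) Let $h=\Sigma(c,x')-\Sigma(c,x)$. Let $Q_0\leq Q_1$ be the empirical quantile functions of the scores of $x$ and $x'$, and put $\Delta_j(u)=Q_j(1-\theta u)-Q_j(\rho u)$. The slope of $\psi_c$ is at most $1/(2\rho)$, so $0\leq\Delta_j\leq M/\rho$. Also $\Delta_1(u)-\Delta_0(u)\leq(Q_1-Q_0)(1-\theta u)$, and the integral of the right side is at most $h/(n\theta)$. Therefore
\[
\sigma(c,x')^2-\sigma(c,x)^2=n\theta\rho\int_0^1(\Delta_1-\Delta_0)(\Delta_1+\Delta_0)\,du\leq2Mh .
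\]
It follows that $\max\{\sigma,2sM\}$ increases by at most $2Mh/(4sM)=h/(2s)$.

(b) By (\ref{eq:deriv}), $\partial_c\Sigma=\kappa\{n\rho-N(c,x)\}$. When $c$ increases by $\epsilon$, (\ref{eq:deriv}) also shows that each $\Delta_0(u)$ increases by an amount in $[0,\kappa\epsilon]$. So $\sigma$ increases by an amount in $[0,\kappa\epsilon(n\theta\rho)^{1/2}]$.
\end{proof}

\begin{lemma}\label{lem:ref}
Under (\ref{eq:model}) and Condition \ref{cond}, or in the sampling model, both $M^2/\sum_iX_i^2$ and $\sup_{s>0}|\P(S^*\geq s\mid\mathbf X)-\{1-\Phi(s)\}|$ tend to zero in probability. The second statement also holds for the reference distribution of $p_S$.
\end{lemma}
\begin{proof}
The first claim is standard in the sampling model. Under Condition \ref{cond}, rescale so that $\sum_i(a_i^2+b_i^2)=2n$. Then $\max_i(a_i^2+b_i^2)=o(n)$, and $n^{-1}\sum_iX_i^2$ has mean at least $2\rho$ and variance tending to zero. The first claim follows.

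For the rest it suffices to treat nonrandom $y_i=|X_i|$ with $\sum_iy_i^2=n$ and $\max_iy_i=o(n^{1/2})$. The score $\psi_0(X_i^*)$ equals $y_i/(2\theta)$ with probability $\theta$, and $-y_i/(2\rho)$ otherwise. It has mean zero and variance $y_i^2/(4\theta\rho)$. Direct substitution shows that the average law of the scores has $v^2=1/(4\theta\rho)$, which is also its variance. By Lindeberg's theorem and Lemma \ref{lem:W}, both $\Sigma(0,\mathbf X^*)/\sigma(0,\mathbf X^*)$ and the $t$-statistic converge to $N(0,1)$. The other entries in (\ref{eq:S}) do not matter, since $\sigma/M\to\infty$ in probability and $\ell\to\infty$. Finally, $\P(|N^*-n\rho|>d)\leq\ell^{-2}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
For $u,u'\in(0,1)$, a \emph{$(u,u')$-pair} has $a_i=Q(1-\theta u)$, $b_i=Q(\rho u')$ and $\pi_i=\theta$. To specify its potential outcomes, draw $\{Y_{i1}(1),Y_{i2}(0)\}$ from the sampling law of the two responses given $X=a_i$. Draw $\{Y_{i2}(1),Y_{i1}(0)\}$ from that law given $X=b_i$. Then exchange the labels of the two individuals with probability $1/2$.

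Let $U_i=1-\theta u$ if the assignment yielding $a_i$ occurs, and $U_i=\rho u'$ otherwise, so that $X_i=Q(U_i)$. If $u=u'$ is uniform, then $U_i$ is uniform. Independent pairs of this kind therefore produce data that follow the sampling model exactly, and $E(\bar\tau_i)=L_\Gamma(P)<0$. Thus $\P(\bar\tau\leq0)\to1$, and (\ref{eq:random}) proves the first claim.

For the second claim, draw two independent candidates for each pair $i<n$. The first is as above. The second has $a_i=b_i$ drawn from $P$, with potential outcomes generated in the same way, so its mean effect is $E(X)>0$. Let $R_i=\bar\tau_1+\dots+\bar\tau_i$ and $R_0=0$. Use the first candidate if $R_{i-1}>0$, and the second otherwise. Given the past, each pair's data have the sampling law, so the data still follow the sampling model.

Consider the last time before $n$ at which the rule switches candidates. It shows that $|R_{n-1}|$ is at most the largest absolute effect among all candidates, plus the maxima of two time-reversed random walks with negative drift. Hence $R_{n-1}=o_p(n^{1/2})$.

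Let pair $n$ yield a fresh draw from the sampling law with probability $\theta$, and choose its other difference so that $\bar\tau=0$. That difference is $o_p(n^{1/2})$, so Condition \ref{cond} holds in probability. The rejection probability is at most $\alpha+o(1)$, and it is at least $\theta$ times the power in the sampling model.\qed

\subsection{Proof of Theorem \ref{thm:valid}}
\subsubsection*{Part (a)}
Under $H_F$ we have $b_i=-a_i$, so the $|X_i|$ and the law of $S^*$ are fixed. Since $\pi_i\leq\theta$, we can couple the assignments with the $V_i$ so that $X_i\leq X_i^*$ for all $i$. It suffices to show that $S\leq S^*$ under this coupling. We may assume $s=S>0$ and $|N^*-n\rho|\leq d$, and must show that $G_s(0,\mathbf X^*)\geq0$.

At least $N^*\geq k_1$ of the $X_i$ are nonpositive, so $\hat c\leq0$. If $\hat c=0$, apply Lemma \ref{lem:G}(a). Otherwise $\hat c=X_{(k_2)}<0$, and at least $k_2-N^*\geq(2\Gamma-1)d$ indices have both $X_i\leq\hat c$ and $V_i=1$. For each of them $\psi_{\hat c}(X_i^*)-\psi_{\hat c}(X_i)\geq|\hat c|/\theta$. By Lemma \ref{lem:G}(a),
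\[
G_s(\hat c,\mathbf X^*)\geq G_s(\hat c,\mathbf X)+(\Gamma-1/2)\,d|\hat c|/\theta .
\]
For $c<0$ we have $N(c,\mathbf X^*)\leq N^*\leq n\rho+d$. Also $s(n\theta\rho)^{1/2}\leq d$ and $2\kappa=(\Gamma-1)/\theta$. By Lemma \ref{lem:G}(b),
\[
G_s(0,\mathbf X^*)\geq G_s(\hat c,\mathbf X^*)-(\Gamma-1)\,d|\hat c|/\theta\geq G_s(\hat c,\mathbf X)\geq0 .
\]

\subsubsection*{Part (b)}
By Lemma \ref{lem:ref} it suffices to prove $\limsup\P(S\geq s)\leq1-\Phi(s)$ for each fixed $s>0$. The statistic is scale invariant, so let $\sum_i(a_i^2+b_i^2)=2n$.

\emph{Step 1: a nonrandom center.} Let $q_-$ and $q_+$ be the quantiles of the average law of the $X_i$ at levels $\rho-d/(2n)$ and $\rho+d/(2n)$. They are bounded, by Markov's inequality. Let $c_n$ be the point of $[q_-,q_+]$ nearest to zero. Since $d/n^{1/2}\to\infty$, Chebyshev's inequality shows that with probability tending to one,
\begin{align*}
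\#\{X_i\leq q_-\}&\geq n\rho-3d/4,&\#\{X_i<q_-\}&\leq n\rho-d/4,\\
\#\{X_i<q_+\}&\leq n\rho+3d/4,&\#\{X_i\leq q_+\}&\geq n\rho+d/4 .
\end{align*}
The left column gives $[q_-,q_+]\subseteq[X_{(k_1)},X_{(k_2)}]$, so $\hat c$ lies between $0$ and $c_n$. Once $\ell\geq4s$, the right column and Lemma \ref{lem:G}(b) show that $G_s(\cdot,\mathbf X)$ is nondecreasing below $q_-$ and nonincreasing above $q_+$. Thus $G_s(\hat c,\mathbf X)\leq G_s(c_n,\mathbf X)$.

Let $W_i=\psi_{c_n}(X_i)$, with average law $\bar R$. These variables satisfy the hypotheses of Lemma \ref{lem:W}, so
\begin{equation}\label{eq:reduce}
\P(S\geq s)\leq\P\Big\{n^{-1/2}\sum_iW_i\geq s\,v(\bar R)+o_p(1)\Big\}+o(1).
\end{equation}
Let $e_i=\bar\tau_i-E(W_i)\geq0$. The mean of $n^{-1/2}\sum_iW_i$ is $n^{1/2}\bar\tau-n^{-1/2}\sum_ie_i$, a sum of two nonpositive terms. Pass to a subsequence along which this mean tends to $\mu\in[-\infty,0]$, the variance tends to $w^2<\infty$, and $v(\bar R)\to v_0$. If $\mu=-\infty$, the right side of (\ref{eq:reduce}) tends to zero. So assume that $\mu$ is finite. Then $\bar\tau\to0$ and $\sum_ie_i=O(n^{1/2})$.

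\emph{Step 2: $v_0>0$.} Each of $a_i$ and $b_i$ has probability at least $\rho$, so the average law of the $X_i$ has variance at least $2\rho(1-\bar\tau^2)$. The slope of $\psi_c$ is at least $1/2$. Lemma \ref{lem:v}(a) gives $v_0^2\geq\rho^2/2$.

\emph{Step 3: $w\leq v_0$.} For $\Gamma=1$ this is Lemma \ref{lem:v}(b). For $\Gamma>1$, use the notation of Lemma \ref{lem:slack} with $c=c_n$. Let $W_i'$ equal $\max(A_i,c_n)$ with probability $\theta$, and $\min(B_i,c_n)$ otherwise. We can couple $W_i$ and $W_i'$ so that
\[
E|W_i-W_i'|\leq(\theta-\pi_i)(A_i-B_i)+(c_n-A_i)_++(B_i-c_n)_+\leq e_i/(\theta-\rho).
\]
All these variables are uniformly $o(n^{1/2})$, so $n^{-1}\sum_iE(W_i-W_i')^2\to0$. Replacing $W_i$ by $W_i'$ therefore changes neither $w$ nor $v_0$, and Lemma \ref{lem:v}(b) applies to the $W_i'$.

By Lindeberg's theorem, or Chebyshev's inequality if $w=0$, $n^{-1/2}\sum_iW_i$ converges in law to $N(\mu,w^2)$. As $\mu\leq0$, $w\leq v_0$ and $v_0>0$, the limit in (\ref{eq:reduce}) is at most $1-\Phi(s)$.

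\subsubsection*{Part (c)}
For $0<c<\hat c$ we have $N(c,\mathbf X)\leq n\rho-d$, and for $\hat c<c<0$ we have $N(c,\mathbf X)\geq n\rho$. Lemma \ref{lem:G}(b) gives $G_s(\hat c,\mathbf X)\geq G_s(0,\mathbf X)$ for all $s\leq\ell$. Hence $S\geq S(0,\mathbf X)$.

Let $t$ be the $t$-statistic of $W_i=\psi_0(X_i)$. If $t\leq0$ then $p_S=1$, so suppose $t>0$. By Lemma \ref{lem:v}(a), $\Sigma(0,\mathbf X)/\sigma(0,\mathbf X)\geq t$. Moreover,
\[
\Sigma(0,\mathbf X)^2=\frac{nt^2}{n-1+t^2}\sum_iW_i^2\geq\min(t^2,1)\sum_iW_i^2 .
\]
By Lemma \ref{lem:ref}, $C_n=(\sum_iW_i^2)^{1/2}/(2M)\to\infty$ in probability. When $C_n\geq1$ the display gives $S\geq\min(t,C_n^{1/2},\ell)$. The normal approximations in Lemma \ref{lem:ref} now give $p_R\leq p_S+o_p(1)$.\qed

\subsection{Proof of Theorem \ref{thm:opt}}
Let $c$ be the point of $[Q(\rho),Q(\rho+)]$ nearest to zero, so that $E\psi_c(X)=L_\Gamma(P)$. Write $X_i=Q(U_i)$ with $U_i$ uniform, and put $h=3\Gamma d/n$. With probability tending to one, $\rho-h<U_{(k_1)}<\rho<U_{(k_2)}<\rho+h$. On that event $|\hat c-c|$ is at most the left side of (\ref{eq:smooth}), and both centers lie in $[X_{(k_1)},X_{(k_2)}]$. By the proof of Lemma \ref{lem:G}(b),
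\begin{equation}\label{eq:center}
|\Sigma(\hat c,\mathbf X)-\Sigma(c,\mathbf X)|\leq\kappa(2\Gamma d+1)|\hat c-c|,\qquad|\sigma(\hat c,\mathbf X)-\sigma(c,\mathbf X)|\leq\kappa n^{1/2}|\hat c-c| .
\end{equation}
Since $\hat c=O_p(1)$, we have $\Sigma(\hat c,\mathbf X)/n\to L_\Gamma(P)$ in probability, while $\sigma(\hat c,\mathbf X)$ and $M$ are $O_p(n^{1/2})$. If $L_\Gamma(P)>0$ then $S\to\infty$ in probability, and Lemma \ref{lem:ref} proves (a).

For (b), define
\[
g(u)=\{Q(1-\theta u)+Q(\rho u)\}/2,\qquad\Delta(u)=\psi_c\{Q(1-\theta u)\}-\psi_c\{Q(\rho u)\}.
\]
Then $\int g=L_\Gamma(P)=0$ and $v_*^2=\theta\rho\int\Delta^2>0$. Empirical laws of square-integrable samples converge in $\cW$, so $n^{-1/2}\sigma(c,\mathbf X)\to v_*$. Under (\ref{eq:smooth}) both differences in (\ref{eq:center}) are $o_p(n^{1/2})$. Hence, with probability tending to one,
\begin{equation}\label{eq:equiv}
\varphi_R=\1\{n^{-1/2}\Sigma(c,\mathbf X)\geq zv_*\}.
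\end{equation}

We use the pairs constructed in the proof of Theorem \ref{thm:limit}. Let $\P_0$ refer to independent $(u,u)$-pairs with $u$ uniform, under which the data follow the sampling model. If $g=0$ almost everywhere, then $\bar\tau=0$ and $\var\{\psi_c(X)\}=v_*^2$. In that case $E(\varphi_R)\to\alpha\geq\limsup E(\varphi)$, which proves (b).

Suppose then that $\int g^2>0$. The function $\Delta$ is a sum of two nonincreasing functions. If it were constant, both would be constant, and so would $g$. Therefore
\[
\beta=2\theta\rho\Big(\int_0^{1/2}\Delta-\int_{1/2}^1\Delta\Big)>0 .
\]

\emph{Step 1: contiguous populations.} For real $t$, define $\P_t$ by replacing each pair independently, with probability $|t|/(\beta n^{1/2})$, by a $(u,1-u)$-pair. Here $u$ is uniform on $(1/2,1)$ if $t>0$, and on $(0,1/2)$ if $t<0$. Let $\chi=1$ on $(0,\rho/2)\cup(\rho,1-\theta/2)$, a set of measure $1/2$, and $\chi=-1$ elsewhere. Under $\P_t$ the $U_i$ have density $1+t\chi/(\beta n^{1/2})$, and the law of the data given the $U_i$ does not depend on $t$. The log likelihood ratio of the $U_i$ and the data, relative to $\P_0$, is thus
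\begin{equation}\label{eq:LR}
tH_n/\beta-t^2/(2\beta^2)+o(1),\qquad H_n=n^{-1/2}\sum_i\chi(U_i).
\end{equation}
As $H_n$ is asymptotically standard normal under $\P_0$, these laws are contiguous. So (\ref{eq:equiv}) and $\P_t(\varphi=0,\varphi_R=1)\to0$ hold for every fixed $t$.

\emph{Step 2: locating $\bar\tau$.} In a $(u,u')$-pair, let $\xi_i=u$ if the assignment yielding $a_i$ occurs, and $\xi_i=u'$ otherwise. This is a function of $U_i$. Lemma \ref{lem:slack} has zero slack for such pairs. Applied to $(u,u)$-pairs, it gives $\psi_c\{Q(1-\theta u)\}=g(u)+\rho\Delta(u)$ and $\psi_c\{Q(\rho u)\}=g(u)-\theta\Delta(u)$. Applied to a $(u,u')$-pair, it then gives
\[
\bar\tau_i-E\{g(\xi_i)\mid u,u'\}=\theta\rho\{\Delta(u)-\Delta(u')\}.
\]
Let $Z_n=n^{-1/2}\sum_ig(\xi_i)$. Only replaced pairs contribute to $n^{1/2}\bar\tau-Z_n$. Under $\P_t$ this difference has mean $-t$ and variance $O(n^{-1/2})$, so
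\begin{equation}\label{eq:shift}
n^{1/2}\bar\tau=Z_n-t+o_p(1).
\end{equation}
Under $\P_0$, the variables $n^{1/2}\bar\tau$ and $n^{-1/2}\sum_i\{\psi_c(X_i)-\bar\tau_i\}$ converge to independent centered normals with variances $\int g^2$ and $v_*^2$. The replacements change the first by a constant plus $o_p(1)$. They change the second by $o_p(1)$, since its summands always have conditional mean zero.

\emph{Step 3: no size is left over.} Let $B=\{\varphi=1,\varphi_R=0\}$ and $A=\{-\epsilon\leq n^{1/2}\bar\tau\leq0\}$. By (\ref{eq:equiv}) and Step 2,
\[
\P_t(\varphi_R=1,A)\geq\{1-\Phi(z+\epsilon/v_*)\}\P_t(A)-o(1).
\]
Subtracting this from (\ref{eq:random}) and using Step 1,
\[
\P_t(B\cap A)\leq(\epsilon/v_*)\P_t(A)+o(1)\leq C\epsilon^2+o(1),
\]
where $C$ depends on neither $t$ nor $\epsilon$. By (\ref{eq:shift}), we may replace $A$ on the left with $\{t-\epsilon\leq Z_n\leq t\}$. Fix $k>0$. By (\ref{eq:LR}) there is a constant $C_k$ such that, for each $|t|\leq k+1$,
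\[
\P_0(B,\ t-\epsilon\leq Z_n\leq t,\ |H_n|\leq k)\leq C_k\epsilon^2+o(1).
\]
Cover $[-k,k]$ with $O(k/\epsilon)$ such intervals, sum, and let $n\to\infty$ and then $\epsilon\to0$. This gives $\P_0(B,|Z_n|\leq k,|H_n|\leq k)\to0$. Both $Z_n$ and $H_n$ are tight, so $\P_0(B)\to0$.\qed

\subsection{Proof of Proposition \ref{prop}}
At $\Gamma=1$ both sides equal $E(X)$, so let $\Gamma>1$. The function inside the expectation is
\[
\Psi_c(x)=\min_{k,\pm}\{c_k+w_k^\pm(x-c_k)\}.
\]
Fix $\delta_1,\dots,\delta_m$. Permitted probabilities are proportional to weights in $[1,\Gamma]^m$. A weighted mean is maximized by giving weight $\Gamma$ to the $k$ largest values and weight $1$ to the others, for some $1\leq k<m$ \citep{ros90}. So $\sum_jp_j\Psi_c(\delta_j)$ is maximized at a vector whose entries are $1/(mw_k^+)$ or $1/(mw_k^-)$. There $p_j\{\Psi_c(\delta_j)-c_k\}\leq(\delta_j-c_k)/m$ for each $j$. Summing gives $\sum_jp_j\Psi_c(\delta_j)\leq\tau(\omega)$ for every permitted type. Hence $\cL_\Gamma(P)\geq\sup_cE\Psi_c(X)$.

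For the converse, consider families of functions $h_k^\pm\geq0$ that sum to one. They form a convex, weakly compact subset of $L^2(P)^{2(m-1)}$. The function
\[
F(h,c)=E\sum_{k,\pm}h_k^\pm(X)\{c_k+w_k^\pm(X-c_k)\}
\]
is affine and continuous in each argument. The minimax theorem of \citet{sio58} therefore gives $\sup_cE\Psi_c(X)=\sup_c\min_hF=\min_h\sup_cF$. This value is finite, because $\Psi_c(x)\leq x$. So at a minimizing $h$ the coefficient of every $c_k$ vanishes.

Put $\lambda_k^\pm=Eh_k^\pm(X)$ and $\lambda_k=\lambda_k^++\lambda_k^-$. The vanishing of the coefficients says that $\lambda_k^+w_k^++\lambda_k^-w_k^-=\lambda_k$. Solving these two equations,
\[
\lambda_k^+=\frac{k\lambda_k}{mw_k^+},\qquad\lambda_k^-=\frac{(m-k)\lambda_k}{mw_k^-}.
\]
Construct a random type as follows. Choose $k$ with probability $\lambda_k$. Give $k$ individuals probability $1/(mw_k^+)$ each, with $\delta_j$ drawn from $h_k^+dP/\lambda_k^+$. Give the others probability $1/(mw_k^-)$ each, with $\delta_j$ drawn from $h_k^-dP/\lambda_k^-$. Any values $\delta_j$ can be realized, since each involves a potential outcome that appears in no other. The resulting law has $K\mu=P$ and $\int\tau\,d\mu=F(h,0)=\sup_cE\Psi_c(X)$.\qed

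\subsection{Proof of Theorem \ref{thm:general}}
Exactness holds because $p_F$ bounds the true randomization $p$-value under $H_F$.

\emph{Validity.} We show that $\limsup\P(\tilde S\geq s)\leq1-\Phi(s)$ for every $s>0$. Let $\mu_n$ be the empirical law of the true types, and let $\bar\delta=\int\tau\,d\mu_n\leq0$. Then $\int r\,d\mu_n=\bar\delta-E(\bar f)$. Also $K\mu_n=E(\hat P)$, so independence gives $E\{D(K\mu_n,\hat P)^2\}\leq1/n$. Using $\mu_n$ in the infimum that defines $\hat r$, on $\{\hat s>0\}$ we have
\begin{equation}\label{eq:gen}
\tilde S\leq\frac{n^{1/2}\{\bar f-E(\bar f)+\bar\delta\}}{\hat s}+O_p(n^{-1/4}).
\end{equation}
The first term is scale invariant, so let $\sum_{ij}\delta_{ij}^2=n$. Let $s_n^2$ be the variance of the average law of the $f(O_i)$. Then $n\,\var(\bar f)\leq s_n^2$, and $\hat s=s_n+o_p(1)$ by Lemma \ref{lem:W}. Along a subsequence on which $s_n$ has a positive limit, Lindeberg's theorem gives the claim.

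Suppose instead that $s_n\to0$. Since $p_{ij}\geq1/(\bar m\Gamma)$, we have $n^{-1}\sum_{ij}\{f(o_{ij})-E(\bar f)\}^2\to0$. Each $f(o_{ij})$ is $\delta_{ij}$ times a factor in $[1/\Gamma,\Gamma]$, so $E(\bar f)$ is bounded away from zero. It is negative, as $E(\bar f)\leq\bar\delta\leq0$. From $\delta_{ij}\leq f(o_{ij})/\Gamma+\Gamma f(o_{ij})_+$ we get $\bar\delta\leq E(\bar f)/\Gamma+o(1)$. The numerator in (\ref{eq:gen}) therefore tends to $-\infty$ in probability, and $\P(\tilde S\geq s)\to0$.

\emph{Power when $\cL_\Gamma(P)>0$.} Almost surely $D(\hat P,P)\to0$, $\bar f\to Ef(O)$, and $\hat s$ has a positive limit. Fix such a realization, and suppose that $\hat r\to r_0<\infty$ along a subsequence. Near-minimizers $\mu_n'$ then satisfy $\limsup\int r\,d\mu_n'\leq r_0$ and $D(K\mu_n',P)\to0$.

The characteristic functions of $K\mu_n'$ thus converge locally in $L^1$ to that of $P$. The truncation inequality gives tightness, and hence weak convergence of $K\mu_n'$ to $P$. Every $p_j$ is at least $1/(\bar m\Gamma)$, so the $\mu_n'$ are tight as well. Any weak limit point $\mu$ is a law on permitted types with $K\mu=P$. Since $r$ is continuous and nonnegative,
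\[
r_0\geq\int r\,d\mu=\int\tau\,d\mu-Ef(O)\geq\cL_\Gamma(P)-Ef(O).
\]
Thus $\liminf(\bar f+\hat r)\geq\cL_\Gamma(P)>0$, and $\tilde S\to\infty$.

The population imputed under $H_F$ satisfies $H_N$, and it satisfies Condition \ref{cond} almost surely. Apply the validity bound to it with the worst-case assignment probabilities. This gives $\limsup p_F\leq1-\Phi(s)$ for every $s>0$. So $p_F\to0$, and the power tends to one.

\emph{Power when $\cL_\Gamma(P)<0$.} Choose $\mu$ with $K\mu=P$ and $\int\tau\,d\mu<0$, and draw the types independently from $\mu$. The records are then independent with law $P$, and $H_N$ holds with probability tending to one. Now apply (\ref{eq:random}).\qed

\end{document}
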